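# Unrestricted Information Design in Optimal Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer chooses what $n\ge2$ buyers with independent values learn, and the seller responds with a revenue-maximizing auction. We do not restrict how the signals are related to one another or to the values. For every such prior and every $n$, the designer can approximate any division of the efficient surplus that leaves the seller at least her no-information revenue. In particular, the buyers can keep almost the entire social value of information. For i.i.d. values with mean $p$ and standard deviation $\sigma$, the seller-worst revenue is $p-\sigma/n+o(1/n)$, and the buyer-optimal surplus equals the efficient surplus minus this revenue, up to $o(1/n)$. Thus the one-buyer equivalence of Roesler and Szentes (2017), which fails with independent private values, is restored in large auctions. In the limit, independent signals suffice, whereas with private values the most the buyers can obtain is the fraction $1/e$ of this surplus.

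***Keywords:*** information design; optimal auction; buyer-optimal information; seller-worst information; interdependent values.

## 1 Introduction

Suppose that several buyers compete for one good and that none of them knows his value. The seller then charges the highest prior mean, and the buyers earn nothing. Information creates surplus because it directs the good to the buyer who values it most. But the seller redesigns her auction once she knows how the buyers are informed. We ask how much of the new surplus the buyers can keep.

Roesler and Szentes (2017) solve the problem with one buyer. A single signal maximizes the buyer's surplus, minimizes the seller's revenue, and induces efficient trade. The payoffs that some signal can generate form a triangle.

Chen and Yang (2023) show that this picture breaks down with several buyers. With binary values and symmetric, independent, private-value signals, the buyer-optimal and seller-worst information structures differ, and both are inefficient. Bergemann, Heumann and Morris (2024) extend the buyer-optimal analysis to general priors. Both papers rely on the independent private-value model of Myerson (1981). Chen and Yang close by raising the problem of general signals, for which neither revenue nor buyer surplus has a usable formula.

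We study the problem over all finite information structures. One might expect the extra freedom to favor the seller, since she can often exploit correlation to extract all surplus (Crémer and McLean, 1988). We find that it also allows the designer to neutralize competition among the buyers.

Let $\bar p$ be the highest prior mean and $W$ the expected highest value. Theorem 1 holds for all independent nondegenerate priors and every $n\ge2$. It shows that any revenue $R$ and buyer surplus $U$ with
$$R>\bar p,\qquad U>0,\qquad R+U<W$$
are the payoffs of *every* optimal auction under some information structure. So the good can be allocated almost efficiently while the seller earns almost no more than she would from uninformed buyers.

Theorem 2 shows that, with i.i.d. values, all other attainable payoffs lie within $O(1/n)$ of this triangle. It also determines the values of the seller-worst and buyer-optimal problems up to $o(1/n)$. One sequence of information structures solves both problems to this accuracy.

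We then ask which assumption of the Myersonian model holds the buyers back. In large markets it is the assumption of private values (Theorem 3). Independence of signals costs the buyers nothing in the limit (Theorem 4). Table 1 summarizes the comparison, with $\bar v$ denoting the top of the support.

**Table 1: Buyer-optimal outcomes with i.i.d. values as $n\to\infty$**

| Information allowed | Buyers' surplus | Revenue | Efficient? |
|---|---|---|---|
| Private values, any correlation | $(\bar v-p)/e$ | $p+(\bar v-p)/e$ | No |
| Independent signals, interdependent values | $\bar v-p$ | $p$ | Yes |
| Unrestricted | $\bar v-p$ | $p$ | Yes |

The closest work with unrestricted information concerns the seller's worst case: see Bergemann, Brooks and Morris (2016), Du (2018), and Brooks and Du (2021a, 2021b, 2024a). That the seller-worst revenue tends to $p$ follows from Brooks and Du (2021a, 2021b). Our lower bound on revenue uses their proportional allocation and the dual reduction of Brooks and Du (2024b). The geometric signals and virtual values below also come from this literature. Bergemann, Brooks and Morris (2017) and Liu, Tang, Wang and Zhang (2026) study attainable payoffs when the auction format is fixed. Alijani, Banerjee, Munagala and Wang (2022) vary the seller's information instead of the buyers'.

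The new step in our argument is to make an almost efficient auction optimal for the seller at a low revenue. Each buyer's value is encoded in the other buyers' signals, so a buyer who misreports scrambles what the seller learns about his rivals. A small interdependence among values makes such scrambling profitable, and the seller must pay rents to prevent it. We choose the interdependence so that all buyers have high virtual values in the same states. The seller then gains nothing from their competition.

Section 2 sets out the model, Section 3 states the main results, and Section 4 gives the construction. Section 5 treats restricted information structures. Section 6 discusses the scope of the results, and Section 7 concludes. The Appendix contains the remaining proofs.

## 2 Model

A seller has one good, which she values at zero. There are $n\ge2$ risk-neutral buyers. Their values $v_i\in[0,1]$ are independent, with distributions $H_i$, means $p_i$ and variances $\sigma_i^2>0$. Write
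$$\bar p=\max_i p_i,\qquad W=\mathbb E\max_i v_i .$$
When values are i.i.d. we drop the subscripts.

### 2.1 Information structure

An *information structure* consists of finite signal sets $S_1,\dots,S_n$ and a joint distribution of $(v,s)$ whose marginal on $v$ is the prior. The structure is common knowledge, and buyer $i$ observes only $s_i$. The structure has *private values* if $\mathbb E[v_i\mid s]$ depends only on $s_i$ for each $i$.

### 2.2 Information design problem

By the revelation principle we consider direct mechanisms. A mechanism specifies probabilities $q_i(s)\ge0$ with $\sum_iq_i(s)\le1$ and payments $m_i(s)\in\mathbb R$. It is *incentive compatible* (IC) if
$$\mathbb E[v_iq_i(s)-m_i(s)\mid s_i]\ \ge\ \mathbb E[v_iq_i(s_i',s_{-i})-m_i(s_i',s_{-i})\mid s_i]$$
for all $i,s_i,s_i'$. It is *individually rational* (IR) if the left side is always nonnegative. Its payoffs are
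$$R=\mathbb E\sum_i m_i(s),\qquad U=\mathbb E\sum_i v_iq_i(s)-R .$$
An *optimal auction* maximizes $R$ subject to IC and IR. This is a feasible, bounded linear program, so an optimal auction exists.

A pair $(R,U)$ is *attainable* if it arises from some optimal auction under some information structure. It is *uniquely attainable* if, under some information structure, it arises from every optimal auction. The *seller-worst revenue* $R_n$ is the infimum of attainable $R$. The *buyer-optimal surplus* $U_n$ is the supremum of attainable $U$.

**Lemma 1.** *The set of uniquely attainable pairs is convex.*

*Proof.* Choose between two information structures by a coin toss that is included in every signal. An IC and IR mechanism restricts to one for each structure. Conversely, two such mechanisms can be combined, with no trade and no payments when the reports of the coin disagree. Hence a mechanism is optimal only if both of its restrictions are. ∎

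## 3 Main results

Every attainable pair satisfies $U\ge0$ and $R+U\le W$. Our first result says that above the no-information revenue there is no further constraint.

**Theorem 1.** *Every pair $(R,U)$ with $R>\bar p$, $U>0$ and $R+U<W$ is uniquely attainable. In particular, $U_n\ge W-\bar p$.*

Thus every feasible Pareto improvement on no information, for the seller and the buyers as a group, can be approximated. The result does not depend on how the seller breaks ties.

For example, let values be $0$ or $1$ with equal probability. Chen and Yang (2023, Figure 1) report a symmetric buyer-optimal surplus of about $0.30$ with three buyers and $0.18$ with ten. Theorem 1 gives $U_3\ge0.375$ and $U_{10}\ge0.499$.

The seller can be held below $\bar p$, but with many symmetric buyers only slightly.

**Theorem 2.** *Suppose that values are i.i.d. Then $R_n\ge p-2/(n-1)$ for every $n\ge2$. Moreover, as $n\to\infty$,*
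$$R_n=p-\frac{\sigma}{n}+o\Big(\frac1n\Big),\qquad U_n=W-p+\frac{\sigma}{n}+o\Big(\frac1n\Big).$$
*A single sequence of information structures and optimal auctions achieves both expansions.*

With one buyer, Roesler and Szentes prove that the buyer-optimal surplus is the efficient surplus minus the seller-worst revenue. Theorems 1 and 2 give the counterpart for auctions.

**Corollary 1.** *With i.i.d. values, $U_n=W-R_n-o(1/n)$. For every $n$, the attainable set is within Hausdorff distance $3/(n-1)$ of the triangle with vertices $(p,0)$, $(W,0)$ and $(p,W-p)$.*

## 4 Outline of the solution

The construction has three steps.

1. We show that correlated signals can reproduce hard evidence and information held by the seller (Lemma 2).
2. We use these devices to build a class of information structures in which the optimal revenue is the expected highest virtual value (Lemma 3).
3. We choose the virtual values. Large changes in them require only small changes in expected values, and small changes are consistent with the prior (Lemma 4).

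The idea is easiest to see with i.i.d. values. Let $y_i$ be an accurate estimate of $v_i$ that is encoded in the signals of $i$'s rivals. For small $h$, let $i$'s expected value given all signals be
$$w_i=(1-h)\,y_i+h\gamma,\qquad \gamma=\frac{y_1\cdots y_n}{p^{\,n-1}}.$$
Each buyer also has a geometric *level* with hazard rate $h$, which he can understate but not overstate. Understating it scrambles the seller's reading of $y_{-i}$.

Since $\mathbb E[\gamma\mid y_i]=y_i$, a buyer who understates expects the value $y_i$ on winning, while a truthful buyer expects $w_i$. The difference is of order $h$, but the resulting rents accumulate over about $1/h$ levels. As a result, every buyer's virtual value is $\gamma$. The efficient allocation is then optimal, and it earns $\mathbb E\gamma=p$.

### 4.1 Preliminary lemmas

An *evidence structure* consists of independent finite random variables $\omega,\theta_1,\dots,\theta_n$, jointly distributed with $v$, and a partial order $\preceq$ on each buyer's types. The seller observes $\omega$. Buyer $i$ observes $\theta_i$ and can report only types $\theta_i'\preceq\theta_i$, as in Green and Laffont (1986). A mechanism may depend on $\omega$, and IC is required only against feasible reports.

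The next proof uses secret sharing and check bits, which are standard in cryptography (Shamir, 1979; Rabin and Ben-Or, 1989). Krähmer (2020) and Zhu (2023) use related encryption devices on behalf of the principal.

**Lemma 2.** *For every evidence structure there is an information structure whose IC and IR mechanisms generate the same set of pairs $(R,U)$.*

*Proof.* Identify the range of $\omega$ with $\mathbb Z_K$. Draw shares $x_1,\dots,x_n\in\mathbb Z_K$ uniformly subject to $\sum_ix_i=\omega$. For each $i$, draw a table $b_i(x,\theta)$ of independent fair bits, indexed by all possible shares and types of $i$. Buyer $i$'s signal consists of:

- his type $\theta_i$ and his share $x_i$;
- the bits $b_i(x_i,\theta')$ for all $\theta'\preceq\theta_i$;
- the whole table $b_{i+1}$, with indices taken modulo $n$.

Beyond $\theta_i$, this signal tells him nothing about $(v,\omega,\theta_{-i})$.

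Take an IC and IR mechanism for the evidence structure. Run it on the reported types and the sum of the reported shares. Fine buyer $i$ heavily if the bit he gives for his reported share and type differs from the table reported by $i-1$. A false share or an infeasible type is then fined with probability $1/2$. A false report of $b_{i+1}$ does not affect $i$. The resulting mechanism is therefore IC and IR, with the same payoffs.

Conversely, take an IC and IR mechanism for the information structure. A seller who observes $\omega$ can draw the shares and tables herself, form signals from the reported types, and run this mechanism. If $\theta_i'\preceq\theta_i$, then by transitivity the signal formed from $\theta_i'$ is a function of the signal formed from $\theta_i$. Each IC or IR constraint in the evidence structure is thus an average of constraints in the information structure. ∎

Now fix integers $M,L\ge1$ and $h\in(0,1)$. Let the *levels* $t_1,\dots,t_n$ be i.i.d. on $\{0,\dots,L\}$ with
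$$\Pr(t_i\ge\ell)=(1-h)^\ell. \tag{1}$$
Let $z=(z_0,z_1,\dots,z_n)$ be uniform on $\{1,\dots,M\}^{n+1}$ and independent of $t$. A *ladder* is any coupling of $(t,z)$ with the prior. Given a ladder, put
$$w_i(t,z)=\mathbb E[v_i\mid t,z],\qquad y_i(t,z_i)=\mathbb E[v_i\mid t,z_i].$$
Write $y_i^+$ for $y_i$ evaluated with $t_i$ raised by one. Define the *virtual value* $\varphi_i(t,z)$ by
$$w_i=h\varphi_i+(1-h)y_i^+\quad\text{if }t_i<L,\qquad \varphi_i=w_i\quad\text{if }t_i=L. \tag{2}$$
An allocation rule $q(t,z)$ is *maximal* if it maximizes $\sum_iq_i\varphi_i$ at every $(t,z)$.

**Lemma 3.** *Fix a ladder, and let $D\ge0$ satisfy $y_i^+-y_i\le D$ whenever $t_i<L$. Suppose that a maximal rule $q$ satisfies*
$$d_i(\ell):=\mathbb E[q_i(y_i^+-w_i)\mid t_i=\ell]\ \ge\ D\,\mathbb E[q_i\mid t_i=k] \tag{3}$$
*for all $i$ and all $k,\ell<L$. Then there is an information structure with optimal revenue $\mathbb E\sum_iq_i\varphi_i$. Under this structure, some optimal auction has total surplus $\mathbb E\sum_iq_iw_i$, and every optimal auction has the total surplus of some maximal rule.*

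*Proof.* By Lemma 2 it suffices to construct an evidence structure. Identify $\{1,\dots,M\}$ with $\mathbb Z_M$. Let $G_i$ be the subgroup of $\mathbb Z_M^{n+1}$ in which coordinate $i$ is zero.

Buyer $i$'s type is $\theta_i=(t_i,\kappa_i)$, where the *key* $\kappa_i$ is uniform on $G_i$. The seller observes $\omega=(\omega_{i\ell})_{i,\ell}$, where each $\omega_{i\ell}$ is uniform on $G_i$. All these variables are independent. Set
$$z=\sum_{i}(\kappa_i+\omega_{i,t_i}).$$
Since $G_1+G_2=\mathbb Z_M^{n+1}$, the vector $z$ is uniform and independent of $t$. Draw $v$ given $(t,z)$ according to the ladder. A buyer can report his own type or any type with a strictly lower level.

*Upper bound.* Take an IC and IR mechanism with allocation $q'$, and let $u_i(\ell)$ be $i$'s expected payoff given $t_i=\ell$. A buyer at level $\ell+1$ can report level $\ell$ with a fresh uniform key. Then $\omega$ and the reports are distributed as under truth-telling with $t_i=\ell$. Conditional on them, his true key is still uniform. So the true $z_i$ is the one the seller computes, and the other true coordinates of $z$ are uniform. His expected value is therefore $y_i^+$, and
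$$u_i(\ell+1)-u_i(\ell)\ \ge\ \mathbb E[q_i'(y_i^+-w_i)\mid t_i=\ell]=\frac h{1-h}\,\mathbb E[q_i'(w_i-\varphi_i)\mid t_i=\ell].$$
Multiply by $(1-h)^{\ell+1}$, sum over $\ell<L$, and use $u_i(0)\ge0$. This gives $\mathbb Eu_i(t_i)\ge\mathbb E[q_i'(w_i-\varphi_i)]$, and hence
$$R\le\mathbb E\sum_iq_i'\varphi_i. \tag{4}$$

*Attainment.* Let the seller compute $z$ from the reports and allocate by $q$. Given any $\theta_i$, the pair $(t_{-i},z)$ has its unconditional distribution. So a payment that depends only on the reported level can leave every truthful type at level $\ell$ with
$$u_i(\ell)=\sum_{j<\ell}d_i(j)\ge0.$$

Suppose that such a type reports a level $k<\ell$ and any key, and let $z'$ be the vector the seller computes. Since $\omega_{ik}$ does not enter $z$, the difference $z'-z$ is uniform on $G_i$ and independent of $(t_{-i},z)$. Thus $z'$ is uniform, and his expected value given $(t_{-i},z')$ is $y_i(\ell,t_{-i},z_i')$. His payoff is
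$$u_i(k)+\mathbb E\big[q_i\,\big(y_i(\ell,t_{-i},z_i)-w_i\big)\mid t_i=k\big]\ \le\ u_i(k+1)+(\ell-k-1)\,D\,\mathbb E[q_i\mid t_i=k].$$
By (3), this is at most $u_i(\ell)$.

The mechanism is therefore IC and IR, and it satisfies (4) with equality. As $q$ is maximal, the mechanism is optimal. By (4), the allocation of any optimal mechanism, averaged given $(t,z)$, is also maximal. ∎

**Lemma 4.** *Take a ladder with expected values $w_i^0$, a number $\eta\in(0,1)$, and functions $\xi_i(t,z)$ with $\mathbb E\xi_i=0$ and $\sum_i|\xi_i|/\sigma_i^2\le\eta$ everywhere. Then there is a ladder with expected values $(1-\eta)w_i^0+\eta p_i+\xi_i$.*

*Proof.* Let $P$ be the prior and $P^0(\cdot\mid t,z)$ the original conditional distribution of $v$. Replace the latter by
$$(1-\eta)P^0(dv\mid t,z)+\Big(\eta+\sum_i\xi_i(t,z)\frac{v_i-p_i}{\sigma_i^2}\Big)P(dv).$$
This is a probability measure, and it averages to $P$. It has the stated means because values are independent under $P$. ∎

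### 4.2 Proof of Theorem 1

Assume $W>\bar p$, since otherwise there is nothing to prove. A convex subset of the plane contains the interior of its closure. By Lemma 1, it thus suffices to approximate the vertices $(\bar p,0)$, $(W,0)$ and $(\bar p,W-\bar p)$ by uniquely attainable pairs.

No information gives $(\bar p,0)$.

Next, write $v_i=H_i^{-1}(\nu_i)$ with independent $\nu_i$ uniform on $(0,1)$, and let $z_i=\lceil M\nu_i\rceil$. Then $\mathbb E\big|v_i-\mathbb E[v_i\mid z_i]\big|\le1/M$. If $z_1,\dots,z_n$ are announced to all buyers, every optimal auction extracts the full surplus $\mathbb E\max_i\mathbb E[v_i\mid z_i]$. This approximates $(W,0)$.

For the third vertex, take $M>n$ and add independent $t$ and $z_0$ to obtain a ladder. We now modify it.

*Step 1: the allocation.* Put
$$y_i=\Big(1-\frac1M\Big)\mathbb E[v_i\mid z_i]+\frac{p_i}M>0.$$
Define a deterministic rule $a(z)$ as follows. If $z_0=j\le n$, buyer $j$ wins. Otherwise a buyer with the highest $y_i$ wins, with ties broken by index. Let $V_i=\mathbb E[a_iy_i]>0$ and $V=\sum_iV_i$. Since $V\to W$ as $M\to\infty$, we may assume $V>\bar p$.

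*Step 2: the virtual values.* For $\delta>0$, define
$$\gamma(z)=\delta+M\bar p\,\Big(\sum_{j=1}^n\frac{V_j}{V}\mathbf 1\{z_0=j\}\Big)\prod_{k=1}^n\frac{y_k}{p_k}.$$
By independence,
$$\mathbb E\gamma=\bar p+\delta,\qquad \mathbb E[\gamma\mid z_i]=\delta+\frac{\bar p}{p_i}y_i>y_i,\qquad \mathbb E[a_i\gamma]=\delta\,\mathbb Ea_i+\frac{\bar p}{V}V_i .$$
Take $\delta$ small enough that $\mathbb E[a_i\gamma]\le V_i$ for all $i$. Since $\mathbb E[a_i\mid z_i]\le1-1/M$, we can define
$$\chi_i(z)=\gamma-(1-a_i)\,\frac{\mathbb E[\gamma\mid z_i]-y_i}{1-\mathbb E[a_i\mid z_i]}.$$
Then $\mathbb E[\chi_i\mid z_i]=y_i$. The winner under $a$ has $\chi_i=\gamma>0$, and every other buyer has $\chi_i<\gamma$.

*Step 3: the ladder.* Let $A$ be the event that all levels are below $L$. Apply Lemma 4 with $\eta=1/M$. For all small $h$ and all $L$, it gives a ladder with
$$w_i=y_i+h(\chi_i-y_i)\mathbf 1_A .$$
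In this ladder $\mathbb E[v_i\mid t,z_i]=y_i$, which does not depend on $t$. So we may take $D=0$. By (2), $\varphi_i=\chi_i$ on $A$, and $\varphi_i=w_i=y_i$ off $A$.

Every maximal rule therefore equals $a$ on $A$ and selects a highest $y_i$ off $A$. Condition (3) holds because
$$d_i(\ell)=h\Pr(A\mid t_i=\ell)\,\big(V_i-\mathbb E[a_i\gamma]\big)\ge0 .$$

*Step 4: the payoffs.* By Lemma 3, there is an information structure under which every optimal auction has
$$R=\Pr(A)(\bar p+\delta)+\Pr(A^c)\,\mathbb E\max_iy_i,$$
$$U=\Pr(A)(1-h)(V-\bar p-\delta).$$
Let $L\to\infty$, then $h\to0$, then $\delta\to0$, and finally $M\to\infty$. The pair tends to $(\bar p,W-\bar p)$. ∎

In this last construction each buyer's signal, taken alone, is independent of $v$. The buyers earn their rents although none of them knows anything about his own value.

### 4.3 Below the prior mean

To prove Theorem 2, we let the sum of the levels carry information about the average value, as in the common-value model of Brooks and Du (2021a). This lowers the average virtual value by about $\sigma/n$. The variables $z_i$ are used only to reveal values near the top of the distribution, which is enough for efficiency. Appendix A.1 proves the lower bound on revenue, and Appendix A.2 gives the construction.

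## 5 Restricted information structures

In this section values are i.i.d. By Theorem 2, $U_n\to\bar v-p$. Our construction uses both interdependent values and correlated signals, and we now remove each in turn.

### 5.1 The case of private values

**Theorem 3.** *Suppose that pairs attainable with private values converge to $(R,U)$ as $n\to\infty$. Then $p\le R\le\bar v$ and*
$$U\le(R-p)\log\frac{\bar v-p}{R-p},$$
*where the right side is zero at $R=p$. For each $R\in(p,\bar v)$, some such sequence achieves equality. Hence the buyer-optimal surplus with private values tends to $(\bar v-p)/e$.*

*Proof.* See Appendix A.3. ∎

The bound holds for any correlation among signals. A large market gives the seller an outside option worth $p$, and with private values she can first try a higher posted price. The bound is reached by a shifted form of the Pareto distribution of Condorelli and Szentes (2020).

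### 5.2 The case of independent signals

The auction behind Theorem 1 uses fines and subsidies, and its optimality depends on incentive constraints holding exactly. In large markets none of these features is needed. Call a mechanism *$\varepsilon$-IC* if no type gains more than $\varepsilon$ by misreporting.

**Theorem 4.** *For every $\eta>0$ there is $\varepsilon>0$ such that, for all large $n$, some information structure with independent signals has the following properties.*

1. *There is an IC and IR auction in which only the winner pays, at a price between $p$ and his expected value given all signals.*
2. *Every IR and $(\varepsilon/n)$-IC mechanism that earns at least this auction's revenue minus $\varepsilon$ has $R\le p+\eta$ and $U\ge\bar v-p-\eta$. In particular, every optimal auction does.*

*Proof.* See Appendix A.4. ∎

The tolerance $\varepsilon/n$ has the same order as the average buyer's entire surplus. The proof borrows the idea behind Ebert's (1998) hat puzzle: guesses that are individually unreliable can be arranged to fail together, on a rare event. Here the rare event is the one in which some virtual value is high. Aggarwal et al. (2005) use hat puzzles for a different purpose in auctions, namely derandomization.

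## 6 Discussion

### 6.1 Correlated values

Suppose that values are independent and nondegenerate conditional on a finite state $\zeta$. The designer can announce $\zeta$ and approximate the three vertices state by state. By the argument of Lemma 1, Theorem 1 then holds with $\bar p$ replaced by $\mathbb E\max_i\mathbb E[v_i\mid\zeta]$. For conditionally i.i.d. values this is again the prior mean.

### 6.2 Small markets

For fixed $n$ we do not characterize the attainable pairs with $R<\bar p$, and the exact buyer optimum can lie in that region. With two buyers and equally likely binary values, Chen and Yang obtain a surplus of about $0.33$, whereas $W-\bar p=0.25$. We also leave open whether $U_n=W-R_n$ can hold exactly for i.i.d. values and finite $n$.

## 7 Conclusion

With unrestricted information, an optimizing seller need not gain from the buyers' learning, however many buyers there are. In large symmetric markets, efficiency, minimal revenue and maximal buyer surplus can be approached together, as they are with one buyer. The conflict among these goals that persists in large Myersonian auctions comes from the assumption of private values.

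## Appendix A: Omitted proofs

### A.1 Proof of Theorem 2: the lower bound

The following lemma is a version of the dual reduction of Brooks and Du (2024b). We prove it for completeness.

**Lemma 5.** *Let $R$ be the optimal revenue under an information structure. There are i.i.d. standard exponential variables $T_1,\dots,T_n$, jointly distributed with $v$, such that for $k=1,2$,*
$$R\ge\sum_i\mathbb E\big[v_i\,\partial_ia_i(T)\big],\qquad\text{where } a_i(x)=\frac{x_i^k}{\sum_jx_j^k}.$$

*Proof.* Let $\pi(s)=\Pr(s)$ and $\rho_i(s)=\pi(s)\,\mathbb E[v_i\mid s]$. Multiply the constraints of each type by its probability. Let $\alpha_i(s_i,s_i')\ge0$ and $\beta_i(s_i)\ge0$ be optimal multipliers on the resulting IC and IR constraints. Define
$$(A_if)(s)=\Big(\beta_i(s_i)+\sum_{s_i'}\alpha_i(s_i,s_i')\Big)f(s)-\sum_{s_i'}\alpha_i(s_i',s_i)f(s_i',s_{-i}).$$
These operators act on different coordinates, so they commute. The Lagrangian is
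$$\sum_{i,s}\big[m_i(s)(\pi-A_i\pi)(s)+q_i(s)(A_i\rho_i)(s)\big].$$
Payments are unrestricted, so linear programming duality gives
$$A_i\pi=\pi,\qquad R=\max_q\sum_{i,s}q_i(s)(A_i\rho_i)(s), \tag{5}$$
where the maximum is over all allocation rules.

Given $s$, run $n$ continuous-time Markov chains, independently of one another and of $v$. Chain $i$ starts at $s_i$, jumps at rates $\alpha_i$, and is killed at rate $\beta_i$. Let $T_i$ be its lifetime. By the forward equation, for any function $f$,
$$\sum_sf(s)\Pr(T_i>x_i\text{ for all }i\mid s)=\sum_s\big(e^{-\sum_ix_iA_i}f\big)(s).$$
Taking $f=\pi$ shows that the $T_i$ are i.i.d. standard exponential.

Let $g(x\mid s)$ be the conditional density of $T$, which may have mass below one when $\pi(s)=0$. Put $\hat f(x)=\sum_sf(s)g(x\mid s)$. Differentiating the last display gives $\widehat{A_if}=-\partial_i\hat f$. Insert $q_i(s)=\int a_i(x)g(x\mid s)\,dx$ into (5) and integrate by parts:
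$$R\ \ge\ -\sum_i\int a_i\,\partial_i\hat\rho_i=\sum_i\int\hat\rho_i\,\partial_ia_i=\sum_i\mathbb E[v_i\,\partial_ia_i(T)].$$
The boundary terms vanish because $a_i=0$ at $x_i=0$ and $0\le\hat\rho_i(x)\le e^{-\sum_jx_j}$. ∎

The finite bound in Theorem 2 is trivial for $n=2$, so let $n\ge3$. Put $X=\sum_iT_i$ and $Y=\sum_iv_iT_i\le X$. Since $X$ has a gamma distribution,
$$\mathbb E\frac1X=\frac1{n-1},\qquad \operatorname{Var}\frac1X=\frac1{(n-1)^2(n-2)}.$$
Lemma 5 with $k=1$ and the Cauchy–Schwarz inequality for covariances give
$$R\ \ge\ \mathbb E\frac{\sum_iv_i}{X}-\mathbb E\frac Y{X^2}\ \ge\ \frac{np}{n-1}-\frac{\sigma}{n-1}\sqrt{\frac n{n-2}}-\mathbb E\frac Y{X^2}. \tag{6}$$
As $\mathbb E[Y/X^2]\le1/(n-1)$ and $\sigma\le1/2$, we obtain $R\ge p-2/(n-1)$.

For the expansion, let $B=\mathbb EY/n$. All error terms below are uniform over information structures. We have
$$\big|n\,\mathbb E[Y/X^2]-B\big|\le\mathbb E\,|n/X-X/n|\to0,$$
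so (6) gives
$$R\ge p+\frac{p-\sigma-B}{n}-o\Big(\frac1n\Big). \tag{7}$$

Now take $k=2$ and put $Q=\sum_iT_i^2$. Then $\partial_ia_i(T)=2T_i/Q-2T_i^3/Q^2\ge0$, so
$$\frac Yn-\sum_iv_i\,\partial_ia_i(T)\ \le\ \min\Big\{\frac Xn,\ \frac Xn\Big|1-\frac{2n}Q\Big|+\frac{2\sum_iT_i^3}{Q^2}\Big\}.$$
The right side tends to zero in probability by the law of large numbers. It is uniformly integrable because $X/n$ is. Hence $B\le R+o(1)$. Substituting into (7) gives
$$(1+1/n)(R-p)\ge-\sigma/n-o(1/n).$$
Therefore $R_n\ge p-\sigma/n-o(1/n)$, and $U_n\le W-R_n\le W-p+\sigma/n+o(1/n)$.

### A.2 Proof of Theorem 2: the construction

Fix a rational $\eta\in(0,1)$. Let $H'$ be the distribution of $H^{-1}(\nu)$ for $\nu$ uniform on $(0,1-\eta)$, with $\eta$ small enough that $H'$ is nondegenerate. Denote its mean, standard deviation and largest support point by $p'$, $\sigma'$ and $v'$.

For each $n$, choose $M\ge n^4$ with $\eta M$ an integer. Put $h=\sigma^2n^{-3}M^{-n}$, and choose $L$ with $(1-h)^L\le n^{-3}$. The event $A$ that all levels are below $L$ then has probability at least $1-n^{-2}$. The same bound holds conditional on $t_i=\ell<L$.

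*Step 1: a common component.* Let
$$X=\frac h{\sqrt n}\sum_j(t_j-\mathbb Et_j).$$
As $n\to\infty$, the variables $ht_j$ converge in distribution to a standard exponential and have uniformly bounded moments of each order. By Lyapunov's theorem, $X$ is asymptotically standard normal.

Let $Z$ be an independent standard normal variable. Choose a nondecreasing $g:\mathbb R\to[0,v']$ such that $\bar u=g(X+\eta Z)$ is distributed as the average of $n$ independent draws from $H'$. Draw $(u_1,\dots,u_n)$ from $(H')^n$ conditional on having average $\bar u$. With probability $\eta$, replace this vector by an independent draw from $(H')^n$.

Then $u\sim(H')^n$. By symmetry, $\mathbb E[u_i\mid t]=\mu(X)$, where
$$\mu(x)=(1-\eta)\,\mathbb Eg(x+\eta Z)+\eta p'.$$
Differentiating the normal density gives $\mu'(x)=(1-\eta)\,\mathbb E[Zg(x+\eta Z)]/\eta$. We also have
$$\eta p'\le\mu\le v'-\eta(v'-p'),\qquad 0\le\mu'\le1/\eta,\qquad|\mu''|\le2/\eta^2 .$$

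The variables $\sqrt n(\bar u-p')$ and $\sigma'(X+\eta Z)/\sqrt{1+\eta^2}$ are comonotone and have the same normal limit. Their difference therefore tends to zero in probability, and it is bounded in $L^2$. Multiplying by $Z$ and taking expectations yields
$$\sqrt n\,\mathbb E\mu'(X)\to\frac{(1-\eta)\sigma'}{\sqrt{1+\eta^2}}. \tag{8}$$

*Step 2: the ladder.* Draw $z$ independently. Call buyer $i$ *high* if $z_i>(1-\eta)M$. For a high buyer, set $v_i=H^{-1}(\nu_i)$ with $\nu_i$ drawn independently and uniformly from $((z_i-1)/M,\,z_i/M)$. For any other buyer, set $v_i=u_i$. Then $v\sim H^n$.

In this ladder the expected value $w_i^0$ is $\mu(X)$ if $i$ is not high. If $i$ is high, it is a nondecreasing function of $z_i$ and is at least $v'$. Put
$$y_i=(1-n^{-2})w_i^0+n^{-2}p,\qquad \psi_i=y_i-\frac{1-h}h\,(y_i^+-y_i).$$
At $t_i=L$, define $y_i^+$ by the same formula in $X$. We have
$$0\le y_i^+-y_i\le D:=\frac h{\eta\sqrt n},$$
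so $0<\psi_i\le1$ for large $n$.

The function $\bar\psi(t)=\mathbb E[\psi_i\mid t]$ is the same for all $i$. Define
$$\gamma=\bar\psi\prod_j\frac{\psi_j}{\bar\psi}.$$
Then $\mathbb E[\gamma\mid t,z_i]=\psi_i$. Since $\psi_j\le M\bar\psi$, we also have $0<\gamma\le M^n$. By the choice of $h$, Lemma 4 with weight $n^{-2}$ gives a ladder with
$$w_i=y_i+h(\gamma-\psi_i)\mathbf 1_A,\qquad |w_i-y_i|\le n^{-3}.$$
In this ladder $\mathbb E[v_i\mid t,z_i]=y_i$. By (2), $\varphi_i=\gamma$ for all $i$ on $A$, and $0<\varphi_i\le w_i\le1$ off $A$.

*Step 3: incentives.* On $A$, let $q$ select a buyer with the highest $z_i$, breaking ties uniformly. This buyer also has the highest $y_i$. Off $A$, let $q$ select a highest virtual value. Then $q$ is maximal.

For $t\in A$, symmetry gives $\mathbb E[q_i\mid t]=1/n$ and
$$\mathbb E[q_i(w_i-\varphi_i)\mid t]\ \ge\ \frac1n\Big(\mathbb E\big[\max_jy_j-y_1\mid t\big]-n^{-3}\Big)\ \ge\ \frac cn$$
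for large $n$, where $c>0$ depends on neither $n$ nor $t$. To see the last inequality, note that with probability $\eta(1-\eta)$ buyer 2 is high and buyer 1 is not. In that case $y_2-y_1\ge\eta(v'-p')/2$.

It follows that $d_i(\ell)\ge hc/(2n)$ for all $\ell<L$. On the other hand, $D\,\mathbb E[q_i\mid t_i=k]\le2h/(\eta n^{3/2})$ for all $k<L$. So (3) holds for large $n$, and Lemma 3 applies.

*Step 4: the payoffs.* By (8) and the bound on $\mu''$, the optimal revenue is
$$\mathbb E\bar\psi+O(n^{-2})=p-\frac{(1-\eta)\,\mathbb E\mu'(X)}{\sqrt n}+o\Big(\frac1n\Big)=p-\frac{(1-\eta)^2\sigma'}{n\sqrt{1+\eta^2}}+o\Big(\frac1n\Big).$$

Before Lemma 4 is applied, the buyer with the highest $z_i$ has the highest value unless no buyer is high or two of the $z_i$ coincide. These events have total probability at most $(1-\eta)^n+n^2/M$. The total surplus of $q$ is therefore $W-O(n^{-2})$.

As $\eta\to0$, we have $\sigma'\to\sigma$. Letting $\eta$ tend to zero slowly with $n$ gives one sequence that meets both bounds of Appendix A.1. ∎

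### A.3 Proof of Theorem 3

*The bound.* Take a private-value structure with optimal revenue $R^{(n)}$, and let $x_i=\mathbb E[v_i\mid s]$. Fix $r\in[p,\bar v]$.

The seller can set aside a uniformly random group of $\lceil\sqrt n\rceil$ buyers. She offers the good to the other buyers in turn at price $r$. If it is unsold, she offers it within the group at price $p-n^{-1/8}$. With private values, it is optimal to accept exactly when $x_i$ is at least the price.

The group's average $x_i$ is a conditional expectation of its average value, so it has mean $p$ and variance at most $\sigma^2/\sqrt n$. By Chebyshev's inequality, the probability that no member would accept is at most $n^{-1/4}$. Also, a fixed selection of a buyer with the highest $x_i$ lies in the group with probability $\lceil\sqrt n\rceil/n$. Hence
$$R^{(n)}\ge p+(r-p)\Pr\big(\max_ix_i\ge r\big)-o(1),$$
uniformly in $r$. In particular $R\ge p$, and $R\le\bar v$ by IR.

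Total surplus is at most $p+\int_p^{\bar v}\Pr(\max_ix_i\ge r)\,dr$. In the limit,
$$R+U\le p+\int_p^{\bar v}\min\Big\{1,\frac{R-p}{r-p}\Big\}dr=R+(R-p)\log\frac{\bar v-p}{R-p}.$$

*Attainment.* Take a grid $R=r_0<\dots<r_J<\bar v$. Let $x$ be supported on it with $\Pr(x\ge r_j)=(R-p)/(r_j-p)$. Each $r_j$ is the mean of a mixture of $H$ and $H(\cdot\mid v>r_J)$. This mixture has a bounded density $f_j$ with respect to $H$.

Fix a small $\alpha>0$. Independently for each $i<n$, give buyer $i$ the score $r_j$ with probability $\alpha\Pr(x=r_j)f_j(v_i)$, and no score otherwise. Announce to everyone the first buyer who has a score, and tell only him what it is. Such a buyer exists with probability tending to one.

His expected value is his score, which is distributed as $x$. Given the announcement, every other buyer has a fixed expected value of at most $p$. So values are private. The announced buyer's Myerson virtual value is $p$ at $r_j$ for $j<J$, and $r_J$ at the top. It is therefore optimal to sell to him at price $R$.

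His surplus $\mathbb Ex-R$ tends to the bound as the grid fills $[R,\bar v]$. Refining the grid slowly with $n$ gives the required sequence. Finally, the bound is largest at $R-p=(\bar v-p)/e$, where it equals $(\bar v-p)/e$. ∎

### A.4 Proof of Theorem 4

We may assume $\eta<\bar v-p$. Put $h=\eta/7$ and $k=p+h$. Choose $r$ so that $b=\mathbb E\max\{v_1,\dots,v_r\}\ge\bar v-h$, and let
$$a=hk+(1-h)b .$$
Then $p<k<a<b$ and $a\ge\bar v-2h$. The integers $J$, $K$ and $L$ are chosen below, independently of $n$.

*Step 1: marks.* For slots $j=1,\dots,J$, draw levels $t_j'$ as in (1) and targets $\tau_j\in\{0,\dots,L\}$ with $\Pr(\tau_j=\ell)\propto(1+h)^\ell$. Draw $c_0,\dots,c_J$ uniformly from $\mathbb Z_K$. All draws are independent of one another and of $v$.

Slot $j$ is a *hit* if $t_j'=\tau_j$. It is *marked* if
$$c_0+\sum_{l\ne j,\ l\text{ a hit}}c_l=0 .$$
Whether a slot is marked does not depend on its own level.

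Let $C=c_0+\sum_{l\text{ a hit}}c_l$. This is uniform and independent of $(t',\tau,c_1,\dots,c_J)$. A hit $j$ is marked exactly when $c_j=C$. Any other slot is marked exactly when $C=0$.

Let $F$ be the event that $C=0$, or no hit is marked, or some marked hit has level $L$. Let $\lambda$ be the probability of a hit, and take $J=\lceil\Lambda K/\lambda\rceil$ for some $\Lambda>0$. Then
$$\Pr(F)\le\frac1K+e^{-\Lambda}+(\Lambda+1)\Pr(\tau_1=L\mid\text{slot 1 is a hit}).$$
The last conditional probability is at most $(1-h^2)^L/h$. Choosing $K$ and $\Lambda$ large, and then $L$ large, makes $\Pr(F)\le h^2$.

*Step 2: signals.* Give slot $j$ the number
$$x_j=\begin{cases}b&\text{if $j$ is marked and }t_j'>\tau_j,\\ a&\text{if $j$ is marked and }t_j'=\tau_j,\\ p&\text{otherwise.}\end{cases}$$
For $n>Jr$, form $J$ disjoint groups of $r$ buyers, leaving out buyer $n$. Select a *candidate* from group $j$ as follows. With probability $(x_j-p)/(b-p)$ he is the member with the highest value, with ties broken uniformly. Otherwise he is a uniformly random member. By symmetry, the candidates' identities are uniform and independent of $(t',\tau,c)$.

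The candidate of group $j$ observes only the level $t_j'$. Every other buyer $i<n$ observes an independent level drawn as in (1). Buyer $n$ observes $\tau$, $c$ and the identities. The $n$ signals are then independent. Given all of them, candidate $j$ has expected value $x_j$, and every other buyer has expected value at most $p$.

*Step 3: virtual values.* For $i<n$, define $\varphi_i$ by (2), where $w_i=\mathbb E[v_i\mid s]$ and $y_i^+$ is $w_i$ with $i$'s level raised by one. Put $\varphi_n=p$.

Every virtual value is at most $1$. The candidate of a marked hit has virtual value $k$ below level $L$, and $a$ at level $L$. Off $F$, every other virtual value is at most $p$.

Sum the adjacent downward constraints as in the proof of (4), using only IR for buyer $n$. Any IR and $(\varepsilon/n)$-IC mechanism then satisfies
$$R\le\mathbb E\sum_iq_i\varphi_i+L\varepsilon\le h^2+k-h(1-P)+L\varepsilon, \tag{9}$$
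where $P$ is the probability that the good goes to the candidate of a marked hit.

*Step 4: the auction.* Using the reports, choose uniformly among the candidates of marked hits. If there is none, do not sell. A winner who reported level $\ell$ pays
$$a-(b-k)\big(1-(1+h)^{-\ell}\big).$$
This price lies in $[p,a]$, because $a-(b-k)=k-h(b-k)\ge p$. Buyers outside the groups never win or pay, so they are willing to report truthfully.

A group member who reports $\ell$ wins only if he is the candidate of a marked slot with target $\ell$. His winning probability is therefore $\kappa(1+h)^\ell$ for a constant $\kappa$. Truth-telling gives him
$$u(\ell)=\kappa(b-k)\big((1+h)^\ell-1\big)\ge0 .$$
A higher type who reports $\ell$ has value $b$ on winning. He earns $u(\ell)+\kappa(1+h)^\ell(b-a)=u(\ell+1)$, which is at most his truthful payoff. A lower type has value $p$ on winning and earns at most zero.

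The auction is thus IC and IR, which proves part 1. Its adjacent downward constraints bind and $u(0)=0$. So its revenue equals its virtual surplus, which is at least $k(1-h^2)$.

*Step 5: the payoffs.* Put $\varepsilon=h^2/(L+1)$ and take a mechanism as in part 2. By (9), $R\le k+2h^2\le p+2h$. Combining (9) with $R\ge k(1-h^2)-\varepsilon$ gives $1-P\le3h$. Total surplus is therefore at least $aP\ge\bar v-5h$, and
$$U\ge\bar v-p-7h=\bar v-p-\eta.\qquad∎$$
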